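\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\title[Short relators over torsion-free groups]{On the Freiheitssatz for short relators over torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edjvet and Howie showed that two torsion-free groups embed in their one-relator product whenever the relator has syllable length at most $8$. We give a short, self-contained proof. Their result on singular equations of syllable length at most $18$ follows.
\end{abstract}

\maketitle

\section{Introduction}

Given a group $A$ and an element $w$ of $A*\<t\>$, one may ask whether the \emph{equation} $w(t)=1$ can be solved in some group containing $A$. This happens precisely when $A$ embeds in $(A*\<t\>)/N(w)$, where $N(w)$ is the normal closure of $w$. The equation is \emph{singular} if $t$ has exponent sum $0$ in $w$.

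Replacing $\<t\>$ by any group $B$ leads to the \emph{one-relator product} $(A*B)/N(w)$. The \emph{Freiheitssatz} for such a product is the assertion that both factors embed in it. For $w$ not conjugate into a factor, this is known when the factors are free \cite{Mag}, locally indicable (see \cite{Ho1}) or left-orderable \cite{CL}; see also \cite{GMW}. Turning to equations, Levin \cite{Lev} solved those in which $t$ has only positive exponents, and Klyachko \cite{Kl} those of exponent sum $\pm1$ over torsion-free groups. A solution of all non-singular equations has recently been announced \cite{OA}.

Our subject is the following theorem of Edjvet and Howie \cite{EH}, which extends the case $k\le3$ due to Brodski\u{\i} and Howie \cite{BH}.

\begin{thm}\label{main}
Suppose that $1\le k\le4$ and $w=a_1b_1\cdots a_kb_k$, where the $a_i$ and the $b_i$ are non-trivial elements of torsion-free groups $A$ and $B$ respectively. Then the natural maps from $A$ and from $B$ to $G:=(A*B)/N(w)$ are injective.
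\end{thm}

The next three consequences are also from \cite{EH}. In them $A$ is torsion-free and $w=a_1t^{m_1}\cdots a_kt^{m_k}$, with $1\ne a_i\in A$ and $m_i\ne0$. The \emph{syllable length} of $w$ is $2k$.

\begin{cor}\label{c1}
If $k\le4$ then $w(t)=1$ has a solution of infinite order in an overgroup of $A$.
\end{cor}

\begin{cor}\label{c2}
If $w(t)=1$ is singular, and neither the largest nor the smallest of the sums $m_1+\dots+m_j$ $(1\le j\le k)$ occurs more than four times, then the equation is soluble in an overgroup of $A$.
\end{cor}

\begin{cor}\label{c3}
If $w(t)=1$ is singular and $2k\le18$, then the equation is soluble in an overgroup of $A$.
\end{cor}

The proof of Theorem \ref{main} in \cite{EH} examines several dozen configurations by weight tests and curvature distribution, and draws on \cite{BH}, \cite{Ho1}, \cite{Kim}, \cite{Lev} and \cite{Mag}. We assume only van Kampen's lemma for relative presentations and the basic properties of amalgams and HNN extensions. The main saving comes from attaching numbers to the two ends of each edge of a diagram, as well as to its corners. A repeated letter can then be exploited through the edges along which its occurrences meet, and a single Euler count replaces curvature distribution.

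Several ideas are borrowed. Lemma \ref{count} is a form of the weight test \cite{BP}; costs depending on the pair of positions along an edge occur in work on stable commutator length, such as \cite{Ch}. Isolated letters come from \cite{BH}. Case 2(b) below uses a stacking, in the manner of \cite{DH}, \cite{LW} and \cite{CL}. Lemma \ref{levin} combines Levin's construction with a special case of \cite[Theorem 2]{BH}. Square roots and the Klein bottle group are used in \cite{EH} much as they are here.

The corollaries are deduced in Section \ref{cors}. Section \ref{diagrams} reduces Theorem \ref{main} to two cases, which are treated in Sections \ref{cyclic} and \ref{noncyclic}.

\section{Proof of Corollaries}\label{cors}

We recall the arguments of \cite{EH}. Corollary \ref{c1} is the case $B=\<t\>$ of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{c2}]
Let $\mu<\nu$ be the extreme partial sums, and put $A_j=t^jAt^{-j}$. Then $w$ lies in
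$$F=A_\mu*\dots*A_\nu=F_-*A_\nu=A_\mu*F_+,$$
where $F_-$ and $F_+$ omit the last and the first factor respectively. In each of the last two decompositions, $w$ has cyclically reduced length between $2$ and $8$. So $F_-$ and $F_+$ embed in $F/N(w)$, and $(A*\<t\>)/N(w)$ is the HNN extension of $F/N(w)$ with $tF_-t^{-1}=F_+$. One of $F_\pm$ contains $A=A_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
There are at most nine partial sums, and cyclically consecutive ones differ. Hence no value occurs five times, and Corollary \ref{c2} applies.
\end{proof}

\section{Diagrams and Weights}\label{diagrams}

Let $H$ be a group, let $R=x^{\varepsilon_1}h_1\cdots x^{\varepsilon_n}h_n$ be cyclically reduced in $H*\<x\>$, with $h_i\in H$ and $\varepsilon_i=\pm1$, and put $K=(H*\<x\>)/N(R)$. The $n$ occurrences of $x^{\pm1}$ are the \emph{positions} of $R$.

A \emph{diagram over $R$} is a cell decomposition of the $2$-sphere with directed edges, each representing $x$, and with corners labelled by elements of $H$. Exactly one cell, a vertex or a face, is \emph{exceptional}; the other vertices and faces are \emph{ordinary}. The \emph{label} of a vertex is the cyclic word formed by its corner labels, read anticlockwise. We require the following.
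\begin{itemize}
\item[(D1)] Each ordinary face reads $R^{\pm1}$ clockwise, so each of its corners is some $h_i^{\pm1}$; we call $i$ the \emph{index} of the corner. An exceptional face reads a positive power of $x$, with all corners labelled $1$.
\item[(D2)] The label of each ordinary vertex equals $1$ in $H$.
\item[(D3)] No vertex label has a subword $h_i^{\varepsilon}Uh_i^{-\varepsilon}$ in which the two outer corners have the same index and $U=1$ in $H$. (Here $U$ may be empty.)
\end{itemize}
We use the relative van Kampen lemma (see \cite{Ho2}, \cite{BP}) in this form: \emph{if $H\to K$ is not injective, there is a diagram with an exceptional vertex; if it is injective and $x$ has finite order in $K$, there is a diagram with an exceptional face.} To obtain (D3), build the diagram from a product of as few conjugates of $R^{\pm1}$ as possible that equals a non-trivial element of $H$, respectively a positive power of $x$. A violation of (D3) would give two mirror-image faces whose corresponding points are joined by a path with trivial label, and their two conjugates could be cancelled.

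Each side of an edge lies at a position of $R$, or at an extra position $*$ if it belongs to the exceptional face. The \emph{type} of the edge is the pair $\{p,q\}$ of these positions. By (D1) and (D3), $p\ne q$. Also by (D3), a vertex whose corners all have index $i$ has label $h_i^m$ with $m\ne0$.

\begin{lem}\label{count}
No diagram carries either of the following.
\begin{itemize}
\item[(W)] Non-negative \emph{weights} on the corners, equal to $1$ in the exceptional face, with sum at most $n-2$ in each ordinary face and at least $2$ at each ordinary vertex.
\item[(C)] Non-negative \emph{costs} on the ends of the edges, with sum at least $2$ at each ordinary vertex and at most $2-\tau(p)-\tau(q)$ on each edge of type $\{p,q\}$. Here $\tau$ is a function on the positions of $R$ with sum $2$, and $\tau(*)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let there be $V$ ordinary vertices, $E$ edges and $F$ ordinary faces. The total weight or cost is at least $2V$ and at most $2E-2F$. But $V-E+F=1$ by Euler's formula.
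\end{proof}

We now begin the proof of Theorem \ref{main}, by induction on $k$. We may assume that the \emph{letters} $a_i$ generate $A$ and the letters $b_i$ generate $B$, since the general case follows by forming two amalgams. We freely invert $w$, permute it cyclically, and interchange $A$ and $B$.

Take $H=A*B$ and $R=a_1xb_1x^{-1}\cdots a_kxb_kx^{-1}$. If $H$ embeds in $K$ then $A$ and $B$ embed in $G$, because $a\mapsto a$, $b\mapsto xbx^{-1}$ defines a homomorphism $G\to K$. So if the theorem fails, there is a diagram over this $R$ with an exceptional vertex. We call it a \emph{$w$-diagram}. Each of its edges joins an \emph{$A$-vertex}, whose corners are letters $a_i^{\pm1}$, to a \emph{$B$-vertex}, whose corners are letters $b_i^{\pm1}$. The positions are the $2k$ gaps between the letters of the cyclic word $w$, so each letter has an \emph{initial} and a \emph{terminal} position.

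Call $A$ \emph{light} if $a_1,\dots,a_k$ can be given non-negative weights, with sum $k-1$, so that every ordinary $A$-vertex of a $w$-diagram has weight at least $2$; similarly for $B$. By Lemma \ref{count}, the theorem holds if both factors are light. Call $a_i$ \emph{isolated} if $a_j\notin\<a_i\>$ for all $j\ne i$.

\begin{lem}\label{light}
If $A$ is not light, then no $a_i$ is isolated. Moreover, either $A$ is cyclic, or $k=4$ and the $a_i$ are $c^{\pm1},c^{\pm1},d^{\pm1},d^{\pm1}$ in some order, for some $c,d\in A$.
\end{lem}

\begin{proof}
If $a_i$ is isolated, give it weight $0$ and the other letters weight $1$. An ordinary $A$-vertex has at least two corners other than $a_i^{\pm1}$, so $A$ is light.

Now suppose that no letter is isolated and $A$ is not cyclic. Choose a letter $c$ with $\<c\>$ minimal. Then a second letter equals $c^{\pm1}$. If there were only one further letter, $c$ would be a power of it and $A$ would be cyclic. So there are two further letters $d,d'$. Suppose that $d'\ne d^{\pm1}$. Then they are not both powers of each other; say $d\notin\<d'\>$. It follows in turn that $c\in\<d'\>$, that $d'\notin\<d\>$ (as $A$ is not cyclic), and that $c\in\<d\>$. In particular $c\ne d^{\pm1},d'^{\pm1}$.

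Give $d,d'$ weight $\frac12$ and the other two letters weight $1$. A vertex of weight less than $2$ is labelled by $c^{\pm1}$ with at most one corner $d^{\pm1}$ or $d'^{\pm1}$, or by a non-zero power of $d$ or $d'$, or by a word in $d,d'$ involving one of them exactly once. None of these is trivial, so $A$ is light.
\end{proof}

\begin{lem}\label{root}
The theorem holds if $w$ is a cyclic permutation of $PfP^{\varepsilon}f'$, where $f,f'$ are letters, $P$ consists of three letters, and $\varepsilon=\pm1$.
\end{lem}

\begin{proof}
Say $f,f'\in B$. There is a torsion-free group $B'\ge B$ with an element $z\ne1$ such that $zfz^{\varepsilon}f'=1$. Indeed, if $\varepsilon=-1$ take an HNN extension. If $\varepsilon=1$ and $f=f'$, take $z=f^{-1}$. Otherwise adjoin a square root $y$ of $f'^{-1}f$ by an amalgam, and take $z=yf^{-1}$. By the case $k=2$, both $A$ and $B'$ embed in $(A*B')/N(Pz^{-1})$, and $w=1$ in this group.
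\end{proof}

The following costs on a $w$-diagram will be used twice. Put $\alpha(p)=a_i$ if $p$ is the initial position of $a_i$, and $\alpha(p)=a_i^{-1}$ if it is the terminal position. At the $A$-end of an edge of type $\{p,q\}$ the vertex label thus reads $(\alpha(p)^{-1}\alpha(q))^{\pm1}$. Suppose that we \emph{mark} two elements of $A$, each equal to $\alpha(p)$ for exactly two positions $p$. Put $\tau(p)=\frac12$ at these four positions and $\tau(p)=0$ elsewhere. An edge of type $\{p,q\}$ is a \emph{link} if $\alpha(p)$ and $\alpha(q)$ are equal and marked. Define
\begin{equation}\label{costs}
\begin{aligned}
\text{cost of the $A$-end}&=\begin{cases}1&\text{if }\alpha(p)=\alpha(q),\\ 1-\tau(p)-\tau(q)&\text{otherwise,}\end{cases}\\
\text{cost of the $B$-end}&=\begin{cases}0&\text{for a link,}\\ 1&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
The two costs on each edge add up to $2-\tau(p)-\tau(q)$, so in applying (C) only the vertices need to be checked.

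\section{The Cyclic Factor Case}\label{cyclic}

In this section we prove the following.

\begin{prop}\label{cyc}
The theorem holds if $A=\<t\>$ is cyclic and either no $a_i$ is isolated or three of the $a_i$ are equal up to inversion.
\end{prop}

We must show that $B$ embeds in $G$ and that $t$ has infinite order. The cyclic sequence of exponents of $t$ in $w$ changes sign zero, two or four times.

\medskip\noindent{\bf Case 1:} two changes of sign. Consider a diagram of either kind over $R=w$, with $H=B$ and $x=t$. One letter $b$ of $w$ occurs as $tbt^{-1}$, and its corners lie between two heads of edges. One letter $b'$ occurs as $t^{-1}b't$, and its corners lie between two tails. Give these corners weight $0$. Every other corner lies between a head and a tail; give it weight $1$. Each vertex then has even weight. A vertex of weight $0$ is labelled by a non-zero power of $b$ or $b'$, so is not ordinary. Thus (W) holds, and there is no such diagram.

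\medskip\noindent{\bf Case 2:} four changes of sign. Write
$$w=t^{m_1}b_1t^{-m_2}b_2t^{m_3}b_3t^{-m_4}b_4\qquad(m_i>0).$$
By hypothesis, the largest $m_i$ occurs at least twice or three of the $m_i$ are equal. Allowing $t\leftrightarrow t^{-1}$, we may rotate and reflect the cyclic sequence $(m_i)$. This leaves three possibilities.

\smallskip\noindent(a) \emph{All the $m_i$ are equal}, and hence equal to $1$. Let $b\mapsto b'$ be an isomorphism from $B$ to a copy $B'$. By the case $k=2$, both copies embed in $(B*B')/N(b_1'b_2b_3'b_4)$. In the HNN extension of this group with relations $tbt^{-1}=b'$ we have $w=1$, and $t$ has infinite order.

\smallskip\noindent(b) \emph{$\max(m_1,m_2)\le\min(m_3,m_4)$, and the $m_i$ are not all equal.} Then $m_1<m_3$ or $m_2<m_4$, and by reflection we may assume the latter. Choose real numbers $0<v_1<v_4<v_2<v_3<1$. Give the two positions of $a_i$ the \emph{heights} $v_i$ and $v_i+m_i$, in such a way that reading $a_i$ changes the height by its exponent. The eight heights are distinct. The letters $b_4,b_2,b_1,b_3$ join the respective pairs of heights
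$$\{v_4,v_1\},\quad\{v_2,v_3\},\quad\{v_1+m_1,v_2+m_2\},\quad\{v_3+m_3,v_4+m_4\},$$
and these span disjoint intervals, listed in increasing order.

As we go round an ordinary vertex of a $w$-diagram, the height jumps up or down whenever we cross an edge. Both kinds of jump occur. At an $A$-vertex this is because the exponents add up to $0$, and hence so do the jumps. At a $B$-vertex, if all jumps had the same direction we could never leave one of the four intervals, and the label would be a non-zero power of a single $b_i$.

Each edge has a high side and a low side. Give a corner weight $0$ if it lies between a high side and a low side of its face, and weight $1$ otherwise. Each face has a high side at the highest position and a low side at the lowest, so it has at least two corners of weight $0$. At each ordinary vertex the direction of the jumps changes at least twice, giving two corners of weight $1$. So (W) holds.

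\smallskip\noindent(c) \emph{$m_1=m_3>\max(m_2,m_4)$.} Write $w=cb_1a_2b_2cb_3a_4b_4$. Lemma \ref{root} applies if $b_1=b_3$ and $b_2=b_4$, so by reflection we may assume that $b_2\ne b_4$. It also applies if $b_1=b_3$ and $a_2=a_4$, so we may exclude this too.

Mark $c$ and $c^{-1}$, and use the costs (\ref{costs}) with one change. If $b_1=b_3$, call an edge \emph{special} when its type consists of the initial positions of $a_2$ and $a_4$. Give the $A$-end of a special edge cost $0$ and its $B$-end cost $2$. The sum on the edge is unchanged.

At an ordinary $B$-vertex of cost less than $2$, all edges but at most one are links. No corner lies between two links, so the vertex has degree $2$ and label $(b_1^{-1}b_3)^{\pm1}$ or $(b_2b_4^{-1})^{\pm1}$. Hence $b_1=b_3$ and the second edge is special, of cost $2$: a contradiction.

At an ordinary $A$-vertex, group the corners $a_2^{\pm1},a_4^{\pm1}$ into \emph{blocks}: two corners separated by a special edge form one block, and each remaining such corner is a block by itself. Each block accounts for cost at least $\frac12$ on either side, so two blocks give cost at least $2$. No block has its product in $\<c\>$, since $0<m_2,m_4<m_1$, and $m_2\ne m_4$ if there are special edges. So there cannot be exactly one block. If there is none, the label is a word in $c$ of exponent sum $0$. Then $c$ meets $c^{-1}$ at least twice, at cost $1$ each time. So (C) holds.

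\medskip\noindent{\bf Case 3:} no change of sign. We may write
$$w=t^{m_1}b_1\cdots t^{m_k}b_k=th_1th_2\cdots th_n\qquad(m_i>0),$$
where each $h_j$ is $1$ or one of the $b_i$, and subscripts of $h$ are taken modulo $n$.

\begin{lem}\label{levin}
The group $B$ embeds in $G$. If $t$ has finite order in $G$, then $b_1\cdots b_k=1$ and $B$ has no infinite cyclic quotient.
\end{lem}

\begin{proof}
Let $B$ act on $B\times\Z/n\Z$ by right multiplication on the first coordinate, and let $t$ act by $(g,j)\mapsto(gh_j^{-1},j-1)$. For $1\le j\le n$, the word $w$ sends $(g,j)$ to $(gW_1W_2,j)$, where
$$W_1=\prod_{i=1}^jh_{j+1-i}^{-1}h_i,\qquad W_2=\prod_{i=j+1}^nh_{n+j+1-i}^{-1}h_i.$$
Each of these products is its own inverse, and so is trivial. Hence $G$ acts, and $B$ embeds in $G$. Also $t^n$ sends $(g,n)$ to $(g(b_1\cdots b_k)^{-1},n)$. So $t$ has infinite order unless $b_1\cdots b_k=1$.

Suppose that $b_1\cdots b_k=1$ and that $\phi\colon B\to\Z$ is onto. Put $g_i=b_1\cdots b_{i-1}$, so that $w=\prod_ig_it^{m_i}g_i^{-1}$. The $g_i$ generate $B$ and $g_1=1$, so the $\phi(g_i)$ are not all equal. As the $m_i$ are positive, there is a non-zero $\lambda\in\mathbb C$ with $\sum_im_i\lambda^{\phi(g_i)}=0$. Then $G$ acts on $\mathbb C$ by $b(z)=\lambda^{\phi(b)}z$ and $t(z)=z+1$, so $t$ has infinite order.
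\end{proof}

Suppose from now on that $t$ has finite order. Then $b_1\cdots b_k=1$ and $B$ is non-abelian, so $k\ge3$. There is a diagram over $R=w$ (with $H=B$ and $x=t$) with an exceptional face. Heads and tails alternate around each vertex. So each vertex label is a product of \emph{factors} $fg^{-1}$, with $f,g\in\{1,b_1,\dots,b_k\}$, where a tail separates the two corners of a factor and a head separates consecutive factors.

For letters $b\ne b'$ put $L(b,b')=\<bb'^{-1}\>b$. We may assume that
\begin{equation}\label{line}
L(b,b')\text{ contains $1$ or one of the remaining $k-2$ letters $b_i$.}
\end{equation}
For otherwise give these two letters weight $0$ and all other corners weight $1$. A vertex of weight $0$ is labelled by a non-zero power of $bb'^{-1}$, and at a vertex of weight $1$ the remaining corner would come from $L(b,b')$. So (W) holds.

If $k=3$ then any two of the $b_i$ generate $B$. Hence they are distinct, and $1\notin L(b_i,b_j)$. By (\ref{line}) they have the form $(b_1b_2^{-1})^jb_2$ for three different integers $j$. The letters with the largest and the smallest $j$ then violate (\ref{line}). So $k=4$.

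If the four $b_i$ are distinct, give each weight $\frac12$, and give the trivial corners weight $1$. Every vertex has even degree, and one of degree $2$ has two trivial corners, so (W) holds. If three of the $b_i$ are equal then $B$ is cyclic. If they form two equal pairs $s,s,b,b$, then either $(sb)^2=1$ and $B$ is cyclic, or $s^2b^2=1$. In the latter case $s$ conjugates $sb$ to its inverse, so $\<sb\>$ is normal and contains no non-zero power of $s$. Then $B/\<sb\>\cong\Z$, contrary to Lemma \ref{levin}.

Thus the $b_i$ are $s,s,b,b'$ in some order, where $\Lambda=\{1,s,b,b'\}$ has four elements, and
\begin{equation}\label{gen}
B=\<s,b\>=\<s,b'\>.
\end{equation}
Write $b=h_p$ and $b'=h_q$, and write the cyclic sequence $(h_j)$ as $bUb'V$. If $U=V$ then each contains one $s$, and Lemma \ref{root} applies. So assume that $U\ne V$. Let $\ell\ge0$ be least such that
$$y:=h_{p-\ell-1}\quad\text{and}\quad z:=h_{q-\ell-1}$$
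are different. We call $\{y,z\}$ the \emph{backward pair}. The \emph{forward pair} is defined in the same way with increasing subscripts. Since $U\ne V$, neither pair is $\{b,b'\}$. Reversing both $w$ and the multiplication in $B$ replaces $G$ by its opposite group and interchanges the two pairs.

\begin{lem}\label{pair}
After such a reversal if necessary, the element $\gamma=yz^{-1}$ has the following property: if $f,g\in\Lambda$ are distinct and $fg^{-1}\in\<\gamma\>$, then $\{f,g\}=\{y,z\}$.
\end{lem}

\begin{proof}
Put $\delta=bb'^{-1}$ and $L=\<\delta\>b$. By (\ref{line}) we can write $\{1,s\}=\{e,e'\}$ with $e\in L$. Then $e'\notin L$, as $B$ is not cyclic. We have $b=\delta^ie$ and $b'=\delta^{i-1}e$ with $i\ne0,1$. Interchanging $b$ and $b'$ if necessary, assume that $i\ge2$. This description survives reversal, since also $b=e(b'^{-1}b)^i$.

If neither the backward nor the forward pair contains $e'$, then each is $\{e,b\}$ or $\{e,b'\}$. In that event $U$ and $V$ have different lengths, and the two pairs contain the letters at opposite ends of the shorter one. So one of the pairs is $\{e,b\}$. We may therefore assume that $\{y,z\}=\{e,b\}$ or $e'\in\{y,z\}$.

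If $\{y,z\}=\{e,b\}$ then $\<\gamma\>=\<\delta^i\>$. The other quotients $fg^{-1}$ are $\delta^{\pm1}$, $\delta^{\pm(i-1)}$, and those involving $e'$, which lie outside $\<\delta\>$. None of them is in $\<\gamma\>$.

If $e'\in\{y,z\}$ then $\Lambda$ lies in one coset of $\<\gamma,\delta\>$, so $B=\<\gamma,\delta\>$. Suppose that $\{f,g\}\ne\{y,z\}$ and $fg^{-1}\in\<\gamma\>$. If $f$ or $g$ is $e'$, replace it by the other member of $\{y,z\}$. We obtain distinct $f,g\in\{e,b,b'\}$ with $fg^{-1}\in\<\gamma\>\cap\<\delta\>$, so $fg^{-1}$ is central in $B$. If $\{f,g\}=\{b,b'\}$ then $B=\<\gamma\>$. Otherwise $B=\<s,fg^{-1}\>$ by (\ref{gen}). Either way $B$ is abelian, a contradiction.
\end{proof}

Let position $j$ be the occurrence of $t$ just before $h_j$. Put $\tau(p)=\tau(q)=1$ and $\tau=0$ elsewhere, and let $E_i=\{p-i,q-i\}$ for $0\le i\le\ell$. For $1\le i\le \ell$ we have $h_{p-i}=h_{q-i}\in\{1,s\}$, so $E_i$ contains neither $p$ nor $q$. Assign costs as follows.
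\begin{itemize}
\item The tail of an edge costs $0$ if its type is one of $E_0,\dots,E_\ell$, and $1$ otherwise.
\item The head of an edge costs $0$ if its type contains $p$ or $q$. It costs $2$ if the type is one of $E_1,\dots,E_\ell$, and $1$ otherwise.
\end{itemize}
The condition on edges in (C) holds. Suppose that some vertex $v$ has cost at most $1$.

A factor at $v$ whose tail costs $0$ equals $1$ or $\gamma^{\pm1}$. This accounts for all factors but at most one, and as their product is $1$, they all lie in $\<\gamma\>$. By Lemma \ref{pair}, each factor has the form $ff^{-1}$, $yz^{-1}$ or $zy^{-1}$. The last two forms occur equally often, since $\gamma$ has infinite order.

We claim that neither $b$ nor $b'$ occurs at $v$. Each has only one index, so by (D3) it cannot occur in a factor $ff^{-1}$. If it occurs at all, it is therefore one of $y,z$; say it is $z$. Some factor $yz^{-1}$ is then followed by $zy^{-1}$ with only trivial factors between them, again contrary to (D3). This proves the claim.

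Consequently every head at $v$ costs at least $1$. So $v$ has just one head and one tail, and the tail costs $0$. The two corners have equal labels, so the tail has type $E_i$ with $i<\ell$. But then the head has type $E_{i+1}$ and costs $2$, a contradiction. Thus (C) holds, and Proposition \ref{cyc} is proved.

\section{The Non-Cyclic Factor Case}\label{noncyclic}

We can now finish the proof of Theorem \ref{main}. We may assume that $A$ is not light. By Lemma \ref{light} and Proposition \ref{cyc}, we may also assume that $A$ is not cyclic and that its letters are $c^{\pm1},c^{\pm1},d^{\pm1},d^{\pm1}$. Each of $c,c^{-1},d,d^{-1}$ is $\alpha(p)$ for exactly two positions. We shall mark two of them and use the costs (\ref{costs}).

\begin{lem}\label{Avertex}
Whichever two are marked, every ordinary $A$-vertex costs at least $2$.
\end{lem}

\begin{proof}
The cost depends only on the vertex label, regarded as a cyclic word in $c,d$. We use induction on its length, for non-empty words equal to $1$ in $A$.

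If the word is cyclically reduced, it contains $c^{\pm1}$ at least twice and $d^{\pm1}$ at least twice, because $A$ is torsion-free and not cyclic. Its cost is obtained by counting $\theta_c$ for each $c^{\pm1}$ and $\theta_d$ for each $d^{\pm1}$, where $\theta_c$ is half the number of unmarked elements of $\{c,c^{-1}\}$, and $\theta_d$ is defined likewise. Since $\theta_c+\theta_d=1$, the cost is at least $2$.

A word of length $2$ that is not reduced has cost $2$. In a longer word, cancelling an adjacent inverse pair replaces three terms of the cost, one of them equal to $1$, by a single term that is at most $1$. So the cost does not increase, and induction applies.
\end{proof}

To deal with the $B$-vertices, form a graph $\Gamma$ with vertices $c,c^{-1},d,d^{-1}$ and with an edge labelled $b_i$ from $a_i^{-1}$ to $a_{i+1}$ for each $i$ modulo $4$. Every vertex has valency $2$, so $\Gamma$ is a union of disjoint circles. Call a non-empty path in $\Gamma$ \emph{marked} if it does not backtrack and all its intermediate vertices are marked. At a $B$-vertex of cost less than $2$, all edges but at most one are links, so the vertex label is the label of a marked path. It therefore suffices to mark two vertices of $\Gamma$ so that no marked path has trivial label. There are four possibilities.

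\medskip\noindent{\bf Case 1:} $\Gamma$ has at least two loops. Mark the vertices of two loops. Every marked path is labelled by a non-zero power of one letter.

\medskip\noindent{\bf Case 2:} $\Gamma$ consists of a loop and a triangle. Let $g_1,g_2,g_3$ be the labels read round the triangle. The products $g_1g_2$, $g_2g_3$, $g_3g_1$ are not all trivial, for otherwise $g_1^2=1$. Mark the vertex of the loop and the middle vertex of a non-trivial product.

\medskip\noindent{\bf Case 3:} $\Gamma$ consists of two circles of length $2$. If both have non-trivial label, mark one vertex on each. Otherwise two edges carry the same label $g$ from one vertex $u$ to another vertex $u'$. Here $u'\ne u^{-1}$, or else the cyclic word $w$ would close up after four letters. So these edges give two disjoint subwords $(u^{-1}gu')^{\pm1}$ of the cyclic word $w$, and Lemma \ref{root} applies.

\medskip\noindent{\bf Case 4:} $\Gamma$ is one circle, with labels $g_1,g_2,g_3,g_4$ in order. If $g_1g_2$ and $g_3g_4$ are both non-trivial, mark their middle vertices; similarly for $g_2g_3$ and $g_4g_1$. Otherwise we may renumber so that $g_1g_2=g_2g_3=1$. Mark the two ends of the edge $g_4$. Up to inversion, the marked paths of length greater than $1$ have labels $g_3g_4$, $g_4g_1$ and $g_3g_4g_1$. If one of these is trivial, then $B=\<g_1\>$ is cyclic and three of its letters are equal up to inversion. In that event Proposition \ref{cyc} applies with $A$ and $B$ interchanged.

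\medskip
Theorem \ref{main} is now proved.

\begin{thebibliography}{99}

\bibitem{BP} W. A. Bogley and S. J. Pride, Aspherical relative presentations, \emph{Proc. Edinburgh Math. Soc.} 35 (1992), 1--39.

\bibitem{BH} S. D. Brodski\u{\i} and J. Howie, One-relator products of torsion-free groups, \emph{Glasgow Math. J.} 35 (1993), 99--104.

\bibitem{Ch} L. Chen, Spectral gap of scl in free products, \emph{Proc. Amer. Math. Soc.} 146 (2018), 3143--3151.

\bibitem{CL} L. Chen and Y. Lodha, The Wiegold problem and free products of left-orderable groups, preprint, 2025.

\bibitem{DH} A. J. Duncan and J. Howie, The genus problem for one-relator products of locally indicable groups, \emph{Math. Z.} 208 (1991), 225--237.

\bibitem{EH} M. Edjvet and J. Howie, On singular equations over torsion-free groups, \emph{Internat. J. Algebra Comput.} 31 (2021), 551--580; arXiv:2001.07634.

\bibitem{GMW} A. Gonz\'alez, T. Mittal and A. Wood, One-relator products of left-orderable groups, arXiv:2611.33084.

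\bibitem{Ho1} J. Howie, On pairs of $2$-complexes and systems of equations over groups, \emph{J. Reine Angew. Math.} 324 (1981), 165--174.

\bibitem{Ho2} J. Howie, The solution of length three equations over groups, \emph{Proc. Edinburgh Math. Soc.} 26 (1983), 89--96.

\bibitem{Kim} S. K. Kim, On the asphericity of certain relative presentations over torsion-free groups, \emph{Internat. J. Algebra Comput.} 18 (2008), 979--987.

\bibitem{Kl} A. A. Klyachko, A funny property of sphere and equations over groups, \emph{Comm. Algebra} 21 (1993), 2555--2575.

\bibitem{Lev} F. Levin, Solutions of equations over groups, \emph{Bull. Amer. Math. Soc.} 68 (1962), 603--604.

\bibitem{LW} L. Louder and H. Wilton, Stackings and the $W$-cycles conjecture, \emph{Canad. Math. Bull.} 60 (2017), 604--612.

\bibitem{Mag} W. Magnus, \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), \emph{J. Reine Angew. Math.} 163 (1930), 141--165.

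\bibitem{OA} OpenAI, Nonsingular systems of equations over arbitrary groups, preprint, October 2026.

\end{thebibliography}

\end{document}
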